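# Tight Bounds for Testing One-Counter Languages

Claude

*Autonomous unpublished manuscript*

## Abstract

A one-counter language is a language accepted by a nondeterministic finite automaton equipped with a counter that can be compared with zero. These languages lie between the regular languages, which are testable with a constant number of queries, and the context-free languages, some of which require polynomially many. Lachish, Newman, and Shapira (Computational Complexity, 2008) exhibited a one-counter language that requires $\Omega(\log\log n)$ queries. Constant-query testers have since been found for two subclasses, but the complexity of the whole class has remained open.

We show that their lower bound is tight: for every constant proximity parameter, every one-counter language is testable with $O(\log\log n)$ queries. With the same number of queries, one can even estimate the Hamming distance to the language up to an additive $\epsilon n$. It follows that every one-counter language has a non-adaptive tester of polylogarithmic query complexity.

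## 1 Introduction

A property tester [RS96, GGR98] for a language $\mathcal L$ has query access to a word $x$ of length $n$. With probability at least $2/3$, it must accept if $x\in\mathcal L$, and reject if $x$ differs in more than $\epsilon n$ positions from every word of length $n$ in $\mathcal L$. A basic question is how the number of queries depends on the kind of machine that recognizes $\mathcal L$.

For finite automata, a number of queries independent of $n$ suffices [AKNS01]. Adding a stack changes the picture: some context-free languages require $\Omega(\sqrt n)$ queries [AKNS01], and even the language of balanced parentheses of two types requires $n^{\Omega(1)}$ [PRR03, FMS18]. This work is about the classical intermediate model, in which the stack is replaced by a counter.

**Definition 1.1 (one-counter language).** A *one-counter automaton* has a finite set of states $Q$, a counter that holds a non-negative integer, and two sets of transitions. One set is available when the counter is zero, and the other when it is positive. A transition reads one letter, changes the state, and adds $-1$, $0$ or $1$ to the counter. A word is accepted if some run on it leads from the initial state with counter zero to a final state with counter zero. The accepted words form a *one-counter language*.

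The usual variations of this definition give nothing more. Bounded counter changes can be simulated using the finite control. To accept by final state alone, the automaton can guess which increments are never undone, skip them, and remember that the counter is positive for good. Moves that read no input can also be eliminated (see [GGG75, Gre75]).

The language of balanced parentheses of one type is a one-counter language, and it is testable with a constant number of queries [AKNS01]. Lachish, Newman, and Shapira [LNS08] showed that this does not extend to the whole class: some deterministic one-counter language requires $\Omega(\log\log n)$ queries. Later work found further constant-query subclasses. Goldhirsh and Viderman [GV13] treated *weak* counter automata, in which every transition available at zero is also available at a positive counter. Jackman, Palit, and Raskhodnikova [JPR27] treated *excursion languages*, which describe non-negative walks that return to zero. The latter authors also asked which natural subclasses of the context-free languages have constant, polylogarithmic, polynomial, or near-linear query complexity. We know of no published sublinear upper bound that covers all one-counter languages, even the deterministic ones.

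### 1.1 Our results

We determine the query complexity of the class. Our algorithm solves the more general problem of distance approximation [PRR06].

**Theorem 1.2.** *For every one-counter language $\mathcal L$ and every constant $\epsilon>0$, there is an algorithm that makes $O(\log\log n)$ queries to a word $x$ of length $n$ and, with probability at least $2/3$, outputs the Hamming distance from $x$ to $\mathcal L$ up to an additive $\epsilon n$.*

Together with the lower bound of [LNS08], this gives:

**Corollary 1.3.** *For every sufficiently small constant $\epsilon>0$, the worst-case query complexity of $\epsilon$-testing a one-counter language is $\Theta(\log\log n)$. This holds for deterministic and for nondeterministic automata, and for both standard and tolerant testing.*

The abstract of the preliminary report [LN05] announces a polylogarithmic lower bound, whereas the published bound in [LNS08] is $\Omega(\log\log n)$. Theorem 1.2 shows that a polylogarithmic bound can hold only for restricted testers, such as non-adaptive ones. For completeness, we prove both lower bounds in Appendix A.

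**The non-adaptive setting.** An algorithm that makes $q$ queries to a word over $\Sigma$ can be simulated by querying in advance the at most $|\Sigma|^q$ positions that it might inspect. Hence:

**Corollary 1.4.** *For every one-counter language and every constant $\epsilon>0$, the distance can be estimated up to $\epsilon n$ with $(\log n)^{O(1)}$ non-adaptive queries, where the exponent depends on the language and on $\epsilon$.*

**Limitations.** We bound only the number of queries, not the running time. The constant in Theorem 1.2 grows very quickly with $1/\epsilon$, and we make no attempt to optimize it. The resulting testers have two-sided error, which is unavoidable already for balanced parentheses of one type [AKNS01].

**Related techniques.** Reconnecting pieces of a run inside a strongly connected component goes back to [AKNS01], and locating cycles through record values of the counter is standard (cf. [VP75]). We use random shifts as in [Aro98], and the binary search with backtracking of [FRPU94]. Stopping at a prescribed intensity is a known device in optimal stopping (see [GS08]). Goldberg and Chen [GC18] approximate optimal stopping values by nested simulations of bounded depth. Their simulations generate entire paths, which here would cost $\Omega(\log n)$ queries each.

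### 1.2 Organization

Section 2 gives an overview of the proof, and Section 3 fixes notation. Section 4 shows how to evaluate a certain recursion on a tree with few queries. Section 5 shows how to transfer a run from one word to a statistically similar word. These two sections are independent of each other. Section 6 combines them to prove Theorem 1.2.

## 2 Technical overview

### 2.1 From the automaton to a recursion on a tree

Consider a run on a word of $\mathcal L$ that is closest to the input. While the counter is small, the run behaves like a run of a finite automaton. We call the remaining pieces, on which the counter is large, *flights*.

We first show that the cost of a long flight, meaning the number of input letters that it disagrees with, is essentially determined by the frequencies of short patterns in a few subintervals. Given a flight on one word and a second word with similar frequencies, we cut the flight into short closed walks and reorder them. This perturbs the counter, so we insert increasing cycles at the start and decreasing cycles at the end.

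The insertions shift everything else, and in Hamming distance even a small shift can be very expensive. Undoing the shift naively may push the counter below zero. A rearrangement lemma (Lemma 5.2) undoes it with no loss in the counter.

Thus the cost of using a *given* interval as a flight can be estimated with $O(1)$ queries. It remains to choose the intervals. They can have any of $\Theta(\log n)$ scales, and different parts of the input may prefer different scales. After a random shift, the best choice is described by a recursion on a tree of constant degree and height $h=\Theta(\log n)$. At each node, we cover some groups of consecutive children by flights and recurse on the other children.

### 2.2 Evaluating the recursion

Along a random path down the tree, the pattern frequencies form a bounded martingale. They therefore change significantly only $O(1)$ times on average. While they stay nearly constant, every available flight has nearly the same cost per letter, so the decision to use one can be postponed. Hence it suffices to make decisions at a few nodes of each path, provided that we always stop *before* a significant change.

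**A first attempt.** Binary search on the path locates a change with $O(\log h)$ queries. However, the frequencies may move away and return a few levels later, and binary search will miss such a change. Moreover, whether it finds a node depends on the part of the path *below* that node. Its output is therefore not a stopping time, and using it as one would bias the recursion.

**Turning the search into a stopping rule.** A bounded martingale that has moved away stays away with constant probability. So, conditioned on the path up to the first significant change, the search has a constant probability of returning a node that is not too late.

Let $\pi(u)$ be the probability that the search returns $u$, given that the path passes through $u$. Now walk down the path and stop at each node $u$ with odds $\kappa\pi(u)$, for a large constant $\kappa$. This is a genuine stopping rule, and we show that it is late with probability only $O(1/\kappa)$.

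We cannot afford to run this rule, since it visits every level. But we need only expectations at its stopping point. These are given by the operator $I-(I+\kappa\mathcal M)^{-1}$, where $\mathcal M$ describes a single run of the search. We approximate this operator by a polynomial in $\mathcal M$ whose degree and coefficients do not depend on $h$. A constant number of searches then suffices, for a total of $O(\log h)=O(\log\log n)$ queries.

## 3 Preliminaries

The distance from $x$ to $\mathcal L$ is the least Hamming distance from $x$ to a word of the same length in $\mathcal L$. If there is no such word then the distance is infinite, and no queries are needed to know this.

**Profiles.** Let $A$ be a finite alphabet. A *profile* is a measurable function $p$ from $[0,1)$ to the probability vectors on $A$. The profile $p_w$ of a word $w\in A^\ell$ equals the indicator vector of $w_i$ on $[(i-1)/\ell,i/\ell)$. We measure distances between profiles by
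$$\|p-p'\|=\sup_{E}\Big\|\int_E (p-p')\Big\|_\infty ,$$
where $E$ ranges over the subintervals of $[0,1)$.

**Fact 3.1.**

1. *If $w'$ is obtained from $w$ by removing a prefix and a suffix of total length at most $t|w|$, then $\|p_w-p_{w'}\|\le 3t$.*
2. *If $\bar p$ is obtained by averaging $p$ on each of $k$ equal subintervals, then $\|p-\bar p\|\le 2/k$.*

*Proof.* In (1), each endpoint of the part of the word that corresponds to $E$ moves by at most $t|w|$, and the change of normalization contributes at most $t$. In (2), only the two subintervals that contain the endpoints of $E$ contribute. ∎

## 4 Evaluating a recursion on a tree

Fix an alphabet $A$, integers $b\ge1$, $B\ge2$ and $1\le R_0\le B$, and a number $\Lambda\geq 1$. Fix also a $\Lambda$-Lipschitz function $\varphi$ from profiles to $[0,1]$. We view a word of length $bB^h$ over $A$ as a complete $B$-ary tree of height $h\ge 1$, whose leaves are the consecutive subwords of length $b$.

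Let $\mu(u)$ be the vector of letter frequencies under the node $u$. It is the average of $\mu$ over the children of $u$, and it can be estimated to any constant accuracy with $O(1)$ queries.

**Definition 4.1 (the recursion).** A *stretch* is a sequence $J$ of at least $R_0$ consecutive nodes of the same height. Its *coarse profile* $\bar p_J$ is the step function with equal steps whose values are $\mu(c)$ for $c\in J$, in order. For consecutive nodes $c_1,\dots,c_t$ and a function $F$ on them, let
$$\Phi(c_1,\dots,c_t;F)=\min\Big\{\sum_{J}(\text{number of nodes in }J)\cdot\varphi(\bar p_J)+\sum_{c_i\text{ in no }J}F(c_i)\Big\},$$
where the minimum is over all families of disjoint stretches $J$ among these nodes. For an internal node $u$, let $\Phi_u(F)=\Phi(\text{children of }u;F)/B$. The *value* $f(u)$ of a leaf is a known function of its word, with range $[0,1]$. The value of an internal node is $f(u)=\Phi_u(f)$.

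**Theorem 4.2.** *For every constant $\epsilon>0$, the value of the root can be estimated up to $\epsilon$, with probability at least $1-\epsilon$, using $O(\log(h+1))$ queries.*

In this section, hidden constants may depend on all the fixed parameters, but not on $h$ or on the word. Call a function $F$ from nodes of positive height to $[0,1]$ *cheap* if, for every constant $\xi>0$, it can be estimated at any given node up to $\xi$, with probability at least $1-\xi$, using $O(\log(h+1))$ queries.

**Stopping rules.** Fix a threshold $\theta\in(0,1)$ and a node $v$ of positive height. For a node $u$ of height at least $2$ in the subtree of $v$, define its *deviation* as
$$D_v(u)=\max\{\|\mu(w)-\mu(v)\|_\infty : w\text{ is a grandchild of }u\}.$$
For nodes of height $1$, set $D_v(u)=\infty$. By averaging, $D_v(u)$ also bounds $\|\mu(w)-\mu(v)\|_\infty$ when $w$ is $u$ or a child of $u$.

Let $v=u_0,u_1,\dots$ be a uniformly random path from $v$ down to height $1$. Let $\rho$ be the first index with $D_v(u_\rho)\ge4\theta$.

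A *stopping rule for $v$* assigns a probability to each node of positive height in the subtree of $v$. We walk down the path and stop at each node with its probability, using independent coins. Let $\tau_v$ be the node at which we stop, or $\bot$ if we never do. The rule is *late* if it does not stop at any of $u_0,\dots,u_\rho$. It is *premature* if it stops at a node of deviation less than $\theta$.

**Lemma 4.3.** *For all constants $\theta,\zeta\in(0,1)$ there are stopping rules, one for each $v$ and depending on the word, with the following properties.*

1. *Each rule is late or premature with probability at most $\zeta$.*
2. *If $F$ is cheap, then so is $v\mapsto\mathbb E[F(\tau_v)]$, where $F(\bot)=0$.*

We first derive Theorem 4.2 from the lemma. The lemma itself is proved in Sections 4.2 and 4.3.

### 4.1 Proof of Theorem 4.2

Set $W_0\equiv1$, and for $k\geq1$ define
$$U_k(u)=\begin{cases}f(u)&\text{if $u$ has height }1,\\ \Phi_u(W_{k-1})&\text{otherwise,}\end{cases}\qquad\quad W_k(v)=\mathbb E[U_k(\tau_v)],$$
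where $U_k(\bot)=1$. All these functions take values in $[0,1]$.

For constant $k$, the function $W_k$ is cheap, by induction. Indeed, a node of height $1$ can be read entirely. At a higher node, $U_k$ is a Lipschitz function of the values of $\mu$ and $W_{k-1}$ at the children. Hence $U_k$ is cheap, and we apply Lemma 4.3 to $1-U_k$.

Also, $W_k\ge f$, again by induction. Since $\Phi_u$ is monotone, we have $U_k\ge f$. Choosing no stretches shows that $f(u)$ is at most the average of $f$ over the children of $u$. So $f$ is a submartingale along the path, and optional stopping gives $W_k(v)\geq f(v)$.

To bound $W_k$ from above, consider the following process along a random path from $v$ to a leaf. A *round* applies the stopping rule of its starting node. If the rule is late, the process ends in failure. Otherwise, if it stops at height $1$, the process ends in success. Otherwise, a new round starts at the next node of the path. Let $e_k(v)$ be the probability that the process does not end in success within $k$ rounds. In particular, $e_0\equiv1$.

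**Claim 4.4.** $W_k(v)\le f(v)+8\Lambda\theta+e_k(v)$.

*Proof.* We use induction on $k$; the case $k=0$ is trivial. Let $\bar e(u)$ be the average of $e_{k-1}$ over the children of $u$, or $0$ if $u$ has height $1$. Using for $W_{k-1}$ the stretches that are optimal for $f$, the induction hypothesis gives
$$U_k(u)\le f(u)+8\Lambda\theta+\bar e(u).\tag{1}$$

Let $\varphi_0$ be the value of $\varphi$ on the constant profile $\mu(v)$. Define $\tilde f(v)=f(v)$, and $\tilde f(u)=\min\{f(u),\varphi_0-4\Lambda\theta\}$ for $u\ne v$.

Suppose that $D_v(u)<4\theta$. Then every stretch $J$ of children of $u$ has $\varphi(\bar p_J)\ge\varphi_0-4\Lambda\theta$. Therefore $f(u)$, and hence $\tilde f(u)$, is at least the average of $\tilde f$ over the children of $u$. So $\tilde f(u_i)$ is a supermartingale up to time $\rho$. Let $u^*$ be $u_\rho$ if the rule is late, and $\tau_v$ otherwise. Then $\mathbb E[\tilde f(u^*)]\le f(v)$.

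Suppose that the rule is not late and that $u^*\neq v$. The parent of $u^*$ has deviation less than $4\theta$, and the children of $u^*$ are among its grandchildren. Covering these children by a single stretch gives $U_k(u^*)\le\varphi_0+4\Lambda\theta$. Together with (1), this yields
$$U_k(\tau_v)\le\tilde f(u^*)+8\Lambda\theta+\bar e(u^*).$$
If the rule is not late and $u^*=v$, the same inequality is just (1). If the rule is late, then $U_k(\tau_v)\le1\le\tilde f(u^*)+8\Lambda\theta+1$, because $\tilde f\geq-4\Lambda\theta$. Finally,
$$e_k(v)=\Pr[\text{late}]+\mathbb E[\mathbf 1_{\text{not late}}\cdot\bar e(\tau_v)],$$
so taking expectations proves the claim. ∎

**Claim 4.5.** $e_k(v)\le k\zeta+2B^2/(k\theta^2)$.

*Proof.* Let $v_r$ be the start of round $r$. Let $w_r$ be the node of the path two levels below the node $u^*$ of that round, or the leaf if there is no such node. These are stopping times for the martingale $\mu$, once the coins are fixed.

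Each edge of the path lies between $v_r$ and $w_r$ for at most two values of $r$. The increments of $\mu$ are orthogonal, and their expected squared norms sum to at most $1$. Hence
$$\mathbb E\sum_r\|\mu(w_r)-\mu(v_r)\|_2^2\le2 .$$

Call a round *productive* if it is neither late nor premature and stops at height at least $2$. Given the history up to the stop of a productive round, its term in the sum has expectation at least $\theta^2/B^2$. So the expected number of productive rounds is at most $2B^2/\theta^2$.

If the process does not succeed within $k$ rounds, then either one of these rounds is late or premature, or all $k$ are productive. The claim follows from a union bound and Markov's inequality. ∎

Choose $\theta=\epsilon/(32\Lambda)$, then $k=\lceil 16B^2/(\epsilon\theta^2)\rceil$, and then $\zeta=\epsilon/(8k)$. We get $f\le W_k\le f+\epsilon/2$. Since $W_k$ is cheap, Theorem 4.2 follows. ∎

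### 4.2 The search procedure

Fix $v$, write $D=D_v$, and let $u_0,\dots,u_{t-1}$ be the path, where $t\le h$ is the height of $v$. We say that the deviation *persists* if $D(u_i)\ge3\theta$ for all $i\ge\rho$.

**Claim 4.6.** *Conditioned on $u_0,\dots,u_\rho$, the deviation persists with probability at least $\theta/B^2$.*

*Proof.* This is trivial if $u_\rho$ has height $1$. Otherwise, some grandchild $w$ of $u_\rho$ and some letter $a$ satisfy $|\mu_a(w)-\mu_a(v)|\ge4\theta$. By symmetry, assume that $\mu_a(w)\ge\mu_a(v)+4\theta$.

Extend the path to a leaf. It reaches $w$ with probability $B^{-2}$. From there on, $\mu_a$ is a martingale in $[0,1]$. Let $z=\mu_a(v)+3\theta$, and let $\alpha$ be the probability that this martingale never falls below $z$. Stopping it when it first falls below $z$ gives $z+\theta\le z+\alpha$, so $\alpha\geq\theta$.

On this event, $u_{\rho+1}$ has the child $w$, and every later node $u$ has $\mu_a(u)\ge z$. Hence the deviation persists. ∎

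To *probe* an index $i$, we estimate $D(u_i)$ from $O(1)$ fresh queries and answer *near* or *far*. The answer is *near* with probability at least $0.99$ if $D(u_i)\le2\theta$, and *far* with probability at least $0.99$ if $D(u_i)\ge3\theta$. The dummy indices $-1$ and $t$ always answer *near* and *far*, respectively.

**Algorithm 4.7 (Search).** The input is a path from $v$ and a constant $\xi\in(0,1/2]$.

1. Arrange the indices $0,\dots,t-1$ in a balanced binary search tree. For each vertex $i$, let $i^-$ and $i^+$ be such that its subtree consists of the indices strictly between them.
2. Start at the root, and take $S=4\lceil\log_2(2t)\rceil$ steps. In a step at vertex $i$, probe $i^-$, $i$ and $i^+$.
   - If $i^-$ answers *far* or $i^+$ answers *near*, move to the parent.
   - Otherwise, move to the left child if $i$ answers *far*, and to the right child if it answers *near*. If that child does not exist, stay.
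3. Choose one of the $3S$ probes uniformly, and let $j$ be its index. If $j$ is a dummy, output $\bot$.
4. Run a fresh test that distinguishes $D(u_j)\geq2\theta$ from $D(u_j)\le\theta$ with error at most $\xi$. Output $u_j$ if the test indicates the former, and $\bot$ otherwise.

Search makes $O(\log(h+1))$ queries. By Step 4, it outputs a node of deviation less than $\theta$ with probability at most $\xi$.

**Claim 4.8.** *Conditioned on $u_0,\dots,u_\rho$, Search outputs one of these nodes with probability at least $c_0=\theta/(18B^2)$.*

*Proof.* By Claim 4.6, it suffices to show success probability $1/18$ on every fixed path on which the deviation persists. Call a non-dummy index $i$ *valid* if $i\le\rho$ and $D(u_i)>2\theta$. The index $\rho$ is valid. An invalid index answers *near* if it is smaller than $\rho$, and *far* if it is larger, each with probability at least $0.99$.

Consider a step that probes no valid index. With probability at least $0.97$, all three answers are as just described, and then the step moves one edge closer to the vertex $\rho$. So such a step decreases the distance to $\rho$ by at least $0.94$ in expectation. Any other step increases the distance by at most $1$.

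The initial distance is at most $S/4$, and the final distance is non-negative. Thus the expected number $V$ of steps that probe a valid index satisfies $S/4+V-0.94(S-V)\ge0$, which gives $V\ge S/3$. Hence Step 3 chooses a valid index with probability at least $1/9$. Step 4 then keeps it with probability at least $1/2$. ∎

### 4.3 Proof of Lemma 4.3

Choose an integer $\kappa\geq2$ with $1/(c_0\kappa)+1/\kappa\le\zeta$, and run Search with $\xi=\kappa^{-2}$. Let $\sigma$ be its output on the random path from $v$. Write $\Pr[u]$ for the probability that this path passes through $u$, and set
$$\pi(u)=\Pr[\sigma=u\mid\text{the path passes through }u].$$
For real $s\ge0$, the *rule of intensity $s$* stops at $u$ with probability
$$a_s(u)=\frac{s\pi(u)}{1+s\pi(u)}.$$
We take $\tau_v$ to be the rule of intensity $\kappa$. The numbers $\pi(u)$ are used only in the analysis.

**The rule is rarely premature.** It is premature with probability at most
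$$\sum_{u:\,D(u)<\theta}\Pr[u]\cdot\kappa\pi(u)\le\kappa\xi=1/\kappa .$$

**The rule is rarely late.** Run Search and the rule on the same path, with independent coins. Let $E$ be the event that $\sigma\ne\bot$ and the rule does not stop at $\sigma$ or above it. Lateness depends only on $u_0,\dots,u_\rho$ and on the coins of the rule. So Claim 4.8 gives $\Pr[E]\ge c_0\Pr[\text{late}]$.

On the other hand, $\pi(u)(1-a_\kappa(u))=a_\kappa(u)/\kappa$. Therefore, with $w$ ranging over the nodes of the path from $v$ that are strictly above $u$,
$$\Pr[E]=\sum_u\Pr[u]\,\pi(u)\,(1-a_\kappa(u))\prod_{w}(1-a_\kappa(w))=\frac1\kappa\sum_u\Pr[\tau_v=u]\le\frac1\kappa .$$
Hence $\Pr[\text{late}]\le1/(c_0\kappa)$, which proves Item 1.

**Expectations are cheap.** Consider real functions on the nodes of positive height in the subtree of $v$, with the supremum norm. Define the operator
$$(\mathcal MF)(u)=\sum_{w\text{ equal to or below }u}\frac{\Pr[w]}{\Pr[u]}\,\pi(w)F(w).$$
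It has the following sampling interpretation. Draw a random path from $v$ conditioned on passing through $u$, and run Search on it. Return $F(\sigma)$ if $\sigma$ is $u$ or a descendant of $u$, and return $0$ otherwise. The expected result is $(\mathcal MF)(u)$. In particular, $\|\mathcal M\|\le1$.

Iterating this experiment $j$ times gives a node, or $\bot$, at which the expectation of $F$ is $(\mathcal M^jF)(v)$. So if $F$ is cheap, then for any fixed polynomial $\psi$ we can estimate $(\psi(\mathcal M)F)(v)$ to any constant accuracy and confidence with $O(\log(h+1))$ queries.

Let $(\mathcal K_sF)(u)$ be the expected value of $F$ at the stop, when the rule of intensity $s$ is applied starting from $u$. Then $\|\mathcal K_s\|\le1$, and the quantity that we want is $(\mathcal K_\kappa F)(v)$. Conditioning on the coin at $u$ and multiplying by $1+s\pi(u)$, we get
$$(\mathcal K_sF)(u)=s\pi(u)\,(F-\mathcal K_sF)(u)+\operatorname*{avg}_{w\text{ child of }u}(\mathcal K_sF)(w),$$
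where the average is taken to be $0$ at height $1$. Unfolding this identity gives $\mathcal K_s=s\mathcal M(I-\mathcal K_s)$. Thus the operator $\mathcal R_s=I-\mathcal K_s$ satisfies
$$\mathcal R_s=(I+s\mathcal M)^{-1}\qquad\text{and}\qquad\|\mathcal R_s\|\le2\qquad\text{for every }s\ge0 .$$
Since $\|\mathcal M\mathcal R_s/4\|\le1/2$, it follows that
$$\mathcal R_{s+1/4}=\sum_{j\ge0}(-\mathcal M\mathcal R_s/4)^j\,\mathcal R_s .\tag{2}$$

We claim that for every $s\in\{0,\frac14,\frac12,\dots\}$ and every $\xi'>0$ there is a polynomial $\psi$, depending only on $s$ and $\xi'$, with $\|\mathcal R_s-\psi(\mathcal M)\|\le\xi'$. For $s=0$, take $\psi=1$. For the inductive step, truncate (2) after $O(\log(1/\xi'))$ terms, and replace $\mathcal R_s$ by a sufficiently accurate polynomial. Both errors are controlled by the bounds $\|\mathcal M\|\le1$ and $\|\mathcal R_s\|\le2$ alone. Taking $s=\kappa$ proves Item 2. ∎

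## 5 Transferring a flight to a similar word

Fix a one-counter automaton over $\Sigma$. Let $G$ be the directed multigraph on $Q$ whose edges are the transitions available at a positive counter. The *weight* of a walk in $G$ is its total effect on the counter. A state is *rising* if it lies on a closed walk of positive weight, and *falling* if it lies on one of negative weight.

Fix an integer $g\ge 1$ with the following two properties.

- Every rising (resp., falling) state lies on a closed walk of length exactly $g$ and positive (resp., negative) weight.
- Suppose that $q$ and $q'$ lie in a strongly connected component that has an edge, and that some walk from $q$ to $q'$ has length divisible by $g$. Then there are walks of length exactly $g$ from $q$ to $q'$ and from $q'$ to $q$.

Such a $g$ exists, because any sufficiently large common multiple of the periods of the components, and of the lengths of one witnessing closed walk for each rising or falling state, will do.

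**Blocks and flights.** Let $T$ be a multiple of $g$. We group letters and steps into *blocks* of length $T$, and let $A=\Sigma^T$. From now on, lengths are measured in blocks. The *cost* of a run on a word $w$ of the same length is the Hamming distance between $w$ and the word that the run reads, divided by $T$. Thus each block costs at most $1$.

Let $H=(|Q|+2)T$. A *flight* is a run on a whole number of blocks, from a configuration $(q,c)$ to a configuration $(q',c')$, such that:

- $q$ is rising and $q'$ is falling;
- $T<c\le H$ and $T<c'\le H$;
- the counter is positive throughout.

**Lemma 5.1 (transfer).** *For every $\epsilon>0$ there are $T,N,\ell_0\in\mathbb N$ and $\eta\in(0,1]$ for which the following holds. Let $w\in A^\ell$ and $w'\in A^{\ell'}$, where $\ell,\ell'\ge\ell_0$, $\ell\equiv\ell'\pmod N$ and $\|p_w-p_{w'}\|\le\eta$. If some flight has cost $C_w$ on $w$, then some flight with the same first and last configurations has cost at most $(C_w/\ell+\epsilon)\ell'$ on $w'$.*

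The proof uses the following lemma to correct shifts. Call a sequence of integers *safe from height $h_0$* if $h_0$ plus the sum of any prefix, including the empty one, is non-negative.

**Lemma 5.2 (realignment).** *Let $z_1,\dots,z_k$ be safe from height $h_0$. Suppose that all but $d$ of the entries are given target positions in $[k]$, and that the targets are strictly increasing along the sequence. Then the entries can be permuted so that the sequence is still safe from height $h_0$, and all but $d$ of the entries that have targets are at their targets.*

*Proof.* Call the $d$ entries without a target *free*, and the $d$ positions that are not targets *holes*.

First suppose that the free entries are at the front of the sequence. Put them in a pool, and fill the positions from left to right while keeping track of the height. The size of the pool will always equal the number of remaining holes. Moreover, the current height plus the sum of the pool will always be a height of the original sequence, and hence non-negative.

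- At a hole, place the largest entry of the pool. If it is non-negative, the height stays non-negative. Otherwise the whole pool is negative, and the new height is at least the old height plus the sum of the pool.
- At the target of an entry $z$, place $z$ if the height stays non-negative. Otherwise $z<0$, and the pool must have a positive sum. Place a positive entry of the pool, and put $z$ in the pool instead.

Each exchange decreases the number of positive entries in the pool, and this number never increases. So the number of exchanges is at most the number of free entries.

In the general case, move the positive free entries to the front and the other free entries to the back. This preserves safety. Split the positions into a left interval and a right interval, such that the left one contains as many holes as there are positive free entries. Split the sequence accordingly. Apply the special case to the left part. Apply it also to the right part reversed and negated, which is safe from the final height. ∎

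**Proof of Lemma 5.1.** In this proof, $O(\cdot)$ hides constants that depend only on the automaton. The notation $o(1)$ refers to $\ell_0\to\infty$ with all other parameters fixed. Choose a small $\gamma>0$ and a multiple $T$ of $g$ with $T\ge\max\{2g,\gamma^{-2}\}$. Set $\eta=\gamma/(T|A|)$ and $N=(2T)!$. Let the given flight go from $(q,c)$ to $(q',c')$.

**Step 1: Tiles.** Split each of $w$ and $w'$ into $T$ consecutive *parts* of equal length, up to rounding. A part of $w$ is *clean* if the flight stays in one strongly connected component of $G$ throughout that part. Fewer than $|Q|$ parts are not clean. The clean parts that belong to one component are consecutive, and we call them a *phase*. The state at the beginning of a phase is its *hub*.

In each block of a phase, replace the first $g$ and the last $g$ steps of the flight by a walk from the hub and a walk to the hub. This is possible by the choice of $g$. The result is a closed walk of one block, which we call a *tile*. The replacement changes the cost by at most $2g/T$ and the weight by at most $4g$. The *type* of the block is the pair consisting of its letter in $w$ (an element of $A$) and its tile.

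If a clean part contains $k$ blocks of some type, we create
$$N\big\lfloor(1-\gamma)(\ell'/\ell)\,k/N\big\rfloor$$
*tokens* of that type for the part. Let $\sigma$ be $\ell'$ minus the total number of tokens. Then $\gamma\ell'\le\sigma=O(\gamma)\ell'$.

Give the tokens of each part distinct *targets* in the corresponding part of $w'$. There is enough room when $\ell_0$ is large. Each letter occurs in that part of $w'$ at least $\ell'/\ell$ times as often as in the part of $w$, up to an additive $(\eta+o(1))\ell'$. So we can arrange that all but $T|A|(\eta+o(1))\ell'=O(\gamma)\ell'$ tokens have targets that carry their own letter. If every token were placed at its target, their tiles would therefore cost at most
$$(\ell'/\ell)\,C_w+O(\gamma)\ell'.\tag{3}$$

List the tokens in order of their targets, and consider a prefix of this list. Its weight differs by at most $(4g+|Q|+o(1))\ell'$ from $(1-\gamma)\ell'/\ell$ times the weight of the flight up to the start of the part in which the prefix ends. Here the replaced steps contribute $4g\ell'$, and rounding contributes $o(\ell')$. Each unclean part, as well as the one part that the prefix includes only partially, contributes at most $(1+o(1))\ell'$. The same bound holds when we compare the whole list with the whole flight. Note that every prefix of the flight has weight at least $-H$, and that the whole flight has weight in $[-H,H]$.

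**Step 2: A frame.** Cut the flight at the beginning of each phase. Whenever two block boundaries in the same piece agree in their state, their position modulo $N$ and their counter modulo $N$, delete the blocks between them. We end with a walk from $q$ to $q'$ of at most $(|Q|+1)|Q|N^2$ blocks. It visits the hubs in order, its length is $\ell$ modulo $N$, and its weight is $c'-c$ modulo $N$.

Insert the tiles of each phase at its hub, in list order. Call the resulting walk $M$. Write its length as $\ell'-\lambda$ and its weight as $c'-c-\Delta$. The number of tokens of each type is a multiple of $N$, so $N$ divides both $\lambda$ and $\Delta$.

Let $C=4g+|Q|+1$. For large $\ell_0$, we have $\lambda\ge\gamma\ell'/2$ and $|\Delta|\le C\ell'$, and the weight of $M$ up to any block boundary is at least $-C\ell'$.

**Step 3: Fixing the length and the counter.** Since $q$ is rising and $q'$ is falling, there are closed walks of one block at $q$ and at $q'$, of weights $u$ and $-v$ respectively, where $T/g\le u,v\le T$. Let
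$$\alpha=\frac{v\lambda+\Delta}{u+v},\qquad\beta=\frac{u\lambda-\Delta}{u+v}.$$
These are integers, because $u+v$ divides $N$. They satisfy $\alpha+\beta=\lambda$ and $\alpha u-\beta v=\Delta$.

For sufficiently small $\gamma$, we have $\min\{u,v\}\lambda\ge\ell'/(2g\gamma)\ge4C\ell'$. Hence $\alpha,\beta\ge0$, and
$$\alpha u\ge\frac{uv\lambda}{2(u+v)}\ge\frac{\min\{u,v\}\lambda}{4}\ge C\ell'.$$
Take $\alpha$ copies of the first closed walk, then $M$, and then $\beta$ copies of the second. This walk has $\ell'$ blocks and leads from $(q,c)$ to $(q',c')$. The counter exceeds $T$ at every block boundary, so the walk is a flight.

**Step 4: Realignment.** The $k$-th token of the list has both its position and its target in $[k,k+\sigma]$. The tiles of a phase occupy an interval of positions, so at most $2\sigma$ of them have targets outside this interval. Regard those as having no target.

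Apply Lemma 5.2 to the weights of the tiles of the phase, taking the height to be the counter minus $T+1$. All these tiles are closed walks at the same hub, so the permuted walk is again a flight with the same endpoints. At most $4\sigma$ tokens of each phase now miss their targets, and exactly $\sigma$ positions hold no token. The total cost therefore exceeds (3) by at most $(4|Q|+1)\sigma=O(\gamma)\ell'$. Taking $\gamma$ sufficiently small proves the lemma. ∎

## 6 The distance estimator

We now prove Theorem 1.2 with error $O(\epsilon)n$, where the hidden constant is absolute. Rescaling $\epsilon$ then gives the theorem. Assume that $\epsilon<1/3$, and fix $T,N,\ell_0,\eta$ from Lemma 5.1. We may assume that $\mathcal L$ has a word of length $n$, and that $n$ exceeds a suitable constant.

Let $m=\lfloor n/T\rfloor$, and let $y\in A^m$ consist of the complete blocks of $x$. A query to $y$ costs $T$ queries to $x$. For an interval $I=(i,j]$ of blocks, we write $p_I$ for the profile of the restriction of $y$ to $I$. Unless stated otherwise, costs are measured on $y$.

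### 6.1 Skeletons

A configuration is *low* if its counter is at most $H$. Let $\mathcal S$ be the finite set of low configurations, and let $\delta=\epsilon/|\mathcal S|$. A *link* is a flight, or a run of one block between low configurations.

**Claim 6.1.** *The first $m$ blocks of every accepting run can be partitioned into links.*

*Proof.* Consider a maximal period during which the counter is positive, and suppose that it contains a block boundary with counter above $H$. At the first boundary in this period, the counter is at most $T$.

For $j=1,\dots,|Q|+1$, take the first boundary in the period with counter above $jT$. Its counter is at most $(j+1)T\le H$, and it precedes every boundary in the period with counter above $H$. Two of these $|Q|+1$ boundaries have the same state, so that state is rising.

The symmetric argument, starting from the end of the period, gives a boundary with a falling state and counter in $(T,H]$. The run between the two boundaries is a flight, and it contains every boundary of the period with counter above $H$. After we choose one such flight in each such period, all boundaries outside the flights are low. ∎

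We call the endpoints of the links *cut points*. A *loop at $s$* is a run of a whole number of blocks from the configuration $s$ to itself. Let $\mathrm{loop}_s(I)$ be the least cost of a loop at $s$ on the interval $I$. This function is subadditive under concatenation of intervals.

A *skeleton* consists of at most $|\mathcal S|$ low configurations $s_0,\dots,s_k$ and boundaries $0=i_0\le j_0<i_1\le j_1<\dots<i_k\le j_k=m$, such that:

- $s_0$ is the initial configuration, and an accepting configuration can be reached from $s_k$ in exactly $n-mT$ steps;
- for each $t\le k$, there is a loop at $s_t$ of length $j_t-i_t$;
- for each $t<k$, there is a link from $s_t$ to $s_{t+1}$ of length $i_{t+1}-j_t$.

The set of skeletons does not depend on $x$. Any choice of loops and links for a skeleton extends to an accepting run of length $n$.

Conversely, every accepting run has a skeleton whose loops are concatenations of its links. Start at the initial configuration, and go to the last cut point that has the same configuration. Then follow one link, and repeat. The configurations $s_t$ obtained in this way are distinct.

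### 6.2 Approximating loops by the recursion

For each $s\in\mathcal S$ that has a non-empty loop, let $d_s$ be the greatest common divisor of the lengths of its loops. Let $\mathcal S_s$ be the set of low configurations that occur at block boundaries of these loops.

The loop lengths at $s$ are closed under addition, so they include all large multiples of $d_s$. Hence we can fix a constant $P$ such that, for every such $s$:

- $d_s$ divides $P$, and every multiple of $d_s$ that is at least $P/2$ is the length of a loop at $s$;
- for every $s'\in\mathcal S_s$, there are runs of at most $P/2$ blocks from $s$ to $s'$ and from $s'$ to $s$.

**Fact 6.2.** *Let $s'\in\mathcal S_s$. If some run from $s$ to $s'$ has $t_0$ blocks, then for every $t\ge P$ with $t\equiv t_0\pmod{d_s}$, some run from $s$ to $s'$ has $t$ blocks. The same holds for runs from $s'$ to $s$.*

*Proof.* Appending a fixed run from $s'$ back to $s$ shows that all runs from $s$ to $s'$ have the same length modulo $d_s$. So a run of length at most $P/2$ can be padded to length $t$ by a loop at $s$. The other direction is symmetric. ∎

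**The cost function.** Fix $s$, let $\Lambda=2/\eta$, and define
$$\varphi(p)=\min\Big\{1,\ \inf_{F,w}\Big(\frac{\text{cost of }F\text{ on }w}{|w|}+\Lambda\|p-p_w\|\Big)\Big\}.$$
Here $F$ ranges over the flights of length at least $\ell_0$ between configurations of $\mathcal S_s$, and $w$ ranges over all words of the same length as $F$. The function $\varphi$ is $\Lambda$-Lipschitz. If such a flight has cost $C_J$ on an interval $J$, then $\varphi(p_J)\le C_J/|J|$. The next claim is an approximate converse.

**Claim 6.3.** *There is a constant $\ell_1$ such that, if $|J|\ge\ell_1$ and $P$ divides $|J|$, then $\mathrm{loop}_s(J)\le(\varphi(p_J)+3\epsilon)|J|$.*

*Proof.* A loop of length $|J|$ exists and costs at most $|J|$, so we may assume that $\varphi(p_J)<1-\epsilon$. Choose a flight $F$, from $s_1$ to $s_2$, and a word $w$ that attain the infimum up to $\epsilon$. Then $\|p_J-p_w\|\le\eta/2$.

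Take runs from $s$ to $s_1$ and from $s_2$ to $s$, of lengths $t_1,t_2\le P/2$. Let $\ell'$ be the largest integer that is at most $|J|-2P$ and congruent to $|w|$ modulo $NP$. Let $J'$ be the subinterval of $J$ of length $\ell'$ that starts after $t_1$ blocks.

For large $\ell_1$, we have $\ell'\ge\ell_0$, and Fact 3.1 gives $\|p_{J'}-p_w\|\le\eta$. By Lemma 5.1, there is a flight from $s_1$ to $s_2$ of cost at most $(\varphi(p_J)+2\epsilon)\ell'$ on $J'$. Together with the two short runs, it forms a loop at $s$.

The rest of $J$ has length at least $P$ and divisible by $d_s$, so it can be filled by another loop. Fewer than $(N+2)P\le\epsilon|J|$ blocks of $J$ lie outside $J'$, and the claim follows. ∎

**Random trees.** Fix also a residue $r$ modulo $P$. Let $R\ge\Lambda/\epsilon$ be an even integer, so that $R\geq 6$. Set $R_0=R/2$ and $B=R^{2R^2}$. Let $b^*\ge\max\{\ell_0,\ell_1\}$ be a multiple of $RP$. We make two random choices.

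1. Choose $\iota$ uniformly from $\{0,\dots,R^2-1\}$. Set $b=b^*R^{2\iota}$ and $b_j=bB^j$. Let $h$ be the largest integer with $b_h\le\delta m$.
2. Choose an offset $o$ uniformly from the residues modulo $b_h$ that are congruent to $r$ modulo $P$.

For $j\le h$, the nodes of height $j$ are the intervals $(o+ib_j,\,o+(i+1)b_j]$, for integers $i$. The nodes of height $h$ that are contained in $(0,m]$ are the *roots*. There are at most $B/\delta$ of them. On the tree below each root, define $f$ by Definition 4.1, giving a leaf $u$ the value $\mathrm{loop}_s(u)/b$.

Let $I=(i_1,i_2]$ be an interval such that $i_1\equiv r\pmod P$ and $|I|$ is the length of a loop at $s$. Its *core* consists of the roots $c_1,\dots,c_t$ that are contained in $(i_1,i_2-P]$. Define
$$Z_s(I)=b_h\cdot\Phi(c_1,\dots,c_t;f).$$
Unfolding the recursion, $Z_s(I)$ is the minimum of
$$\sum_J|J|\,\varphi(\bar p_J)+\sum_{\text{leaves }u\text{ of the core in no }J}\mathrm{loop}_s(u)\tag{4}$$
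over all families of disjoint stretches $J$ in the core, each consisting of siblings or of roots. Here $|J|$ counts blocks. By Fact 3.1, every stretch satisfies
$$|\varphi(\bar p_J)-\varphi(p_J)|\le4\Lambda/R\le4\epsilon.\tag{5}$$

**Claim 6.4 (soundness).** *For every choice of $\iota$ and $o$, we have $\mathrm{loop}_s(I)\le Z_s(I)+7\epsilon|I|+3\delta m$.*

*Proof.* At most $2b_h+P\le3\delta m$ blocks of $I$ lie outside the core. If the core is empty, this proves the claim.

Otherwise, take a family that minimizes (4). By Claim 6.3 and (5), each stretch $J$ carries a loop of cost at most $(\varphi(\bar p_J)+7\epsilon)|J|$. The part of $I$ before the core has length divisible by $P$. The part after the core has length at least $P$ and divisible by $d_s$. So both parts carry loops, and we concatenate all these loops with those of the uncovered leaves. ∎

**Claim 6.5 (completeness).** *Fix a loop at $s$ on $I$ that is a concatenation of links and has cost $C_I$. Then $Z_s(I)\le C_I+O(\epsilon)|I|+Y$, where $Y\ge0$ is a random variable with $\mathbb E[Y]=O(\epsilon)|I|$.*

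*Proof.* Classify the flights $J$ among the links by their length:

- $J$ is *short* if $|J|<b/R$;
- $J$ is *bad* if $b_j/R\le|J|<Rb_j$ for some $j\ge0$;
- $J$ has *order $j$* if $Rb_j\le|J|<b_{j+1}/R$.

Different values of $\iota$ make disjoint sets of lengths bad. So each flight is bad with probability at most $1/R^2$.

Call a flight of order $j<h$ *split* if it is not contained in a node of height $j+1$. Given $\iota$, this happens with probability at most $(|J|+P)/b_{j+1}\le2/R$.

Let $Y$ be the sum of $|J|+2b$ over all bad or split flights. Each bad flight contributes at most $(2R+1)|J|$, and each split flight at most $2|J|$. Hence $\mathbb E[Y]=O(|I|/R)=O(\epsilon)|I|$.

We now choose a family of stretches in (4). Let $J$ be a flight of order $j$ that is not split and that meets the core, and let $j'=\min\{j,h\}$. Let $J'$ consist of all nodes of height $j'$ that are contained both in $J$ and in the core. If $j<h$, these are siblings, and otherwise they are roots. In both cases,
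$$|J\setminus J'|\le3b_{j'}\le3|J|/R .$$
So $J'$ has at least $R-3\ge R_0$ nodes and is a stretch. By Fact 3.1 and (5), we have $\varphi(\bar p_{J'})\le\varphi(p_J)+13\epsilon$. Thus $J'$ contributes to (4) at most the cost of the flight plus $13\epsilon|J|$. The stretches obtained from different flights are disjoint.

It remains to bound the contribution of the uncovered leaves, each of which is at most $b$. There are three kinds.

- The leaves that meet a bad or split flight contribute at most $Y$ in total.
- The uncovered leaves that meet a flight $J$ used above have total length at most $|J\setminus J'|+2b\le5|J|/R$. Over all such flights, this is $O(\epsilon)|I|$.
- Any other leaf $u$ meets no flights except short ones. So it contains a cut point at distance between $P$ and $P+b/R$ from its left end, and another one at such a distance from its right end. Keep the given run between these two points. Both ends of $u$ are congruent to $i_1$ modulo $P$, and hence also to $i_2$ modulo $d_s$. By Fact 6.2, the retained run can therefore be completed to a loop at $s$ on $u$. So $\mathrm{loop}_s(u)$ is at most the cost of the given run on $u$, plus $2(P+b/R)\le4\epsilon b$.

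The leaves of the third kind are disjoint from the flights used above, so no part of $C_I$ is charged twice. The claim follows. ∎

### 6.3 The algorithm

**Algorithm 6.6 (distance estimator).** On query access to $x$, proceed as follows.

1. *(Estimate the loops.)* For every $s\in\mathcal S$ that has a non-empty loop, and every residue $r$ modulo $P$, draw the random trees of Section 6.2. At every root, estimate $\mu$ up to $\epsilon/\Lambda$ by sampling, and estimate $f$ up to $\epsilon$ by Theorem 4.2. Substitute these estimates into the definition of $Z_s(I)$ to obtain $\hat Z_s(I)$, for all relevant intervals $I$. Empty loops get the estimate $0$.
2. *(Estimate the links.)* Estimate the number of occurrences of each letter of $A$ in each prefix of $y$, up to $\eta\delta m/4$. Choose any $\hat y\in A^m$ that agrees with all these estimates to the same accuracy; if there is none, output $0$. The estimate for a link of one block is $0$. For a longer link, it is the least cost on $\hat y$ of a flight with the prescribed interval and end configurations.
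3. *(Minimize.)* For every skeleton, add up the estimates of its loops and links. Output $T$ times the least such sum.

The accuracy and confidence parameters are chosen so that, with probability at least $0.9$, all estimates of $\mu$, of $f$ and of the prefix counts are within their stated errors. The estimates of $\mu$ are taken to be probability vectors.

#### 6.3.1 Query complexity

Step 1 considers a constant number of roots, and each is the root of a tree of height $h=O(\log n)$. By Theorem 4.2, this step makes $O(\log\log n)$ queries. In Step 2, it suffices to estimate the counts on a constant number of equally spaced prefixes, which takes $O(1)$ queries. Step 3 makes none.

#### 6.3.2 Correctness

Assume that all estimates are within their stated errors. Then $|\hat Z_s(I)-Z_s(I)|\le2\epsilon|I|$ for all relevant $I$.

The word $\hat y$ exists, since $y$ itself is a candidate. On every interval $I$ with $|I|\ge\delta m$, the profiles of $y$ and $\hat y$ are within distance $\eta$. Applying Lemma 5.1 in both directions, the least costs of a flight on $I$ with given end configurations differ between $y$ and $\hat y$ by at most $\epsilon|I|$. For shorter links, the error is trivially at most $\delta m$. So every link estimate is correct up to $\epsilon|I|+\delta m$.

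A skeleton has at most $|\mathcal S|$ loops and at most $|\mathcal S|$ links, and their intervals are disjoint. Since $\delta|\mathcal S|=\epsilon$, errors of the form $O(\epsilon|I|+\delta m)$ add up to $O(\epsilon)m$ over a skeleton.

**Soundness.** Take the skeleton chosen in Step 3, and fill it with loops and links of least cost. This gives an accepting run. By Claim 6.4, its cost on $y$ is at most the estimated sum plus $O(\epsilon)m$. The last incomplete block adds fewer than $T$ mismatches. Hence the distance from $x$ to $\mathcal L$ is at most the output plus $O(\epsilon)n$.

**Completeness.** Before the algorithm is run, fix an accepting run on a word of $\mathcal L$ that is closest to $x$. Fix its partition into links and its skeleton as in Section 6.1, and apply Claim 6.5 to each of its non-empty loops. The variables $Y$ have total expectation $O(\epsilon)m$. By Markov's inequality, their sum is $O(\epsilon)m$ with probability at least $0.9$. In that case, the estimated sum for this skeleton is at most the cost of the run plus $O(\epsilon)m$. Hence the output is at most the distance from $x$ to $\mathcal L$ plus $O(\epsilon)n$.

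Both bounds hold together with probability at least $0.8$, which proves Theorem 1.2. ∎

## References

- [AKNS01] N. Alon, M. Krivelevich, I. Newman, and M. Szegedy. Regular languages are testable with a constant number of queries. *SIAM J. Comput.* 30(6), 2001.
- [Aro98] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45(5), 1998.
- [FMS18] E. Fischer, F. Magniez, and T. Starikovskaya. Improved bounds for testing Dyck languages. *SODA*, 2018.
- [FRPU94] U. Feige, P. Raghavan, D. Peleg, and E. Upfal. Computing with noisy information. *SIAM J. Comput.* 23(5), 1994.
- [GC18] D. A. Goldberg and Y. Chen. Polynomial time algorithm for optimal stopping with fixed accuracy. arXiv:1807.02227.
- [GGG75] S. Ginsburg, J. Goldstine, and S. Greibach. Uniformly erasable AFL. *J. Comput. Syst. Sci.* 10, 1975.
- [GGR98] O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. *J. ACM* 45(4), 1998.
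- [Gre75] S. A. Greibach. Erasable context-free languages. *Information and Control* 29, 1975.
- [GS08] I. Gyöngy and D. Šiška. On randomized stopping. *Bernoulli* 14(2), 2008.
- [GV13] Y. Goldhirsh and M. Viderman. Testing membership in counter automaton languages. *APPROX-RANDOM*, 2013.
- [JPR27] T. Jackman, D. Palit, and S. Raskhodnikova. Query complexity of testing structured parenthesis languages. *SODA* 2027, to appear. arXiv:2609.37431.
- [LN05] O. Lachish and I. Newman. Languages that are recognized by simple counter automata are not necessarily testable. ECCC TR05-152, 2005.
- [LNS08] O. Lachish, I. Newman, and A. Shapira. Space complexity vs. query complexity. *Computational Complexity* 17(1), 2008.
- [PRR03] M. Parnas, D. Ron, and R. Rubinfeld. Testing membership in parenthesis languages. *Random Struct. Algorithms* 22(1), 2003.
- [PRR06] M. Parnas, D. Ron, and R. Rubinfeld. Tolerant property testing and distance approximation. *J. Comput. Syst. Sci.* 72(6), 2006.
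- [RS96] R. Rubinfeld and M. Sudan. Robust characterizations of polynomials with applications to program testing. *SIAM J. Comput.* 25(2), 1996.
- [VP75] L. G. Valiant and M. S. Paterson. Deterministic one-counter automata. *J. Comput. Syst. Sci.* 10(3), 1975.

## Appendix A: The lower bound

The result in this appendix and the idea of its proof are due to [LN05, LNS08]. Let $\mathcal L=\{0^k1^k:k\ge1\}^*$, which is a deterministic one-counter language.

**Proposition A.1.** *For $\epsilon<1/32$ and $n=2^h$, every $\epsilon$-tester for $\mathcal L$ makes $\Omega(\log\log n)$ queries, and every non-adaptive one makes $\Omega(\log n)$ queries.*

*Proof.* Choose $j$ uniformly from $\{0,\dots,h-2\}$, let $\ell=2^j$, and split the positions into segments of length $4\ell$. Fill the segments independently and uniformly, as follows.

- In the YES distribution, a segment is $0^\ell1^\ell0^\ell1^\ell$ or $0^{2\ell}1^{2\ell}$. All resulting words are in $\mathcal L$.
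- In the NO distribution, a segment is $0^\ell1^{3\ell}$ or $0^{3\ell}1^\ell$.

**NO words are far.** Let $z\in\mathcal L$ have length $n$. Consider a segment $0^\ell1^{3\ell}$, together with the $\ell$ ones that precede it unless it is the first segment. Suppose that $z$ has fewer than $\ell/4$ mismatches there, and let $X$ be the last $3\ell$ positions of the segment.

The factors $0^k1^k$ of $z$ that start in $X$ put at least as many zeros as ones in $X$. So they cover fewer than $\ell/2$ of its positions. A single earlier factor covers the rest, and this factor has $k>9\ell/4$. Its zeros must end within distance $\ell/4$ of the start of $X$. They therefore cover all $\ell$ ones that precede the segment, or extend past the start of the word. Both are impossible.

The other kind of segment is symmetric, by reversing and complementing. Each position is considered for at most two segments, so there are at least $n/32$ mismatches in total.

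**Indistinguishability.** For a fixed $j$, a set of queries has the same answer distribution in the two cases unless it meets both the second and the third quarter of some segment. In that case, two of the queries have a lowest common ancestor of height $j+2$ in the complete binary tree over the positions.

A set of $q$ leaves has at most $q-1$ distinct lowest common ancestors of pairs. So a non-adaptive tester distinguishes the two distributions with advantage at most $(q-1)/(h-1)$, and must have $q=\Omega(\log n)$. An adaptive tester with $q$ queries yields a non-adaptive one with at most $2^q$ queries, which gives the remaining bound. ∎
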